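# A short proof that sparse potentials have fractional spectral dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zlatoš proved that the half-line Schrödinger operator with barriers of height $v$ at the sites $\gamma^n$ has spectral measures of fractional Hausdorff dimension, for every boundary condition, when $v$ is small and $\gamma\ge\gamma_0v^{-2}$. We give a short, self-contained proof. It uses the orthonormality of the polynomial solutions, Cauchy's theorem on a rectangle, and one integration by parts. It also removes the largeness assumption on $\gamma$: every $\gamma\ge2$ is allowed, with an explicit range of $v$.

## 1. Introduction

Fix a real $v\ne0$ and an integer $\gamma\ge2$. Let $V(x)=v$ if $x=\gamma^n$ for some $n\ge1$, and $V(x)=0$ otherwise. For $\phi\in(-\frac\pi2,\frac\pi2]$ consider
$$
(H_\phi u)(x)=u(x+1)+u(x-1)+V(x)u(x),\qquad u(0)\cos\phi+u(1)\sin\phi=0,
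$$
on $\ell^2(\{1,2,\dots\})$. For $\phi=\frac\pi2$ the condition reads $u(1)=0$, and the operator acts on $\ell^2(\{2,3,\dots\})$.

Let $\mu_\phi$ be the spectral measure of the cyclic vector $e_\phi$, where $e_\phi=\delta_1/\cos\phi$ for $\phi\ne\frac\pi2$ and $e_{\pi/2}=\delta_2$. The choice of cyclic vector does not affect the following notions.

Write $h^\alpha$ for $\alpha$-dimensional Hausdorff measure. A measure is *$\alpha$-continuous* if it vanishes on all $h^\alpha$-null sets, and *$\alpha$-singular* if it is carried by such a set. It has *fractional Hausdorff dimension in $J$* if its restriction to $J$ is $\varepsilon$-continuous and $(1-\varepsilon)$-singular for some $\varepsilon>0$.

### Previous results

Pearson [9] used sparse potentials to produce singular continuous spectrum. Jitomirskaya and Last [4] obtained fractional dimension with unbounded sparse potentials. The bounded example above is due to Zlatoš.

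**Theorem A** (Zlatoš [10, Theorem 5.1]). *For every closed interval $J\subset(-2,2)$ there are $v_0>0$ and $\gamma_0\in\mathbb N$ such that, if $0<|v|<v_0$ and $\gamma\ge\gamma_0v^{-2}$ is an integer, then $\mu_\phi$ has fractional Hausdorff dimension in $J$ for every $\phi$.*

His proof expands the Prüfer recursion in powers of $v$ and approximates the Prüfer angles by piecewise linear functions of the quasimomentum. It then bounds the dimension of an exceptional set by a discretization and counting argument. Spectral conclusions are drawn from the subordinacy theory of [4].

Later work on deterministic off-diagonal analogues [8, 1] also uses piecewise linear approximation, large sparseness and subordinacy. The alternative argument of [2] concerns randomly placed barriers. I know of no earlier simplification of the proof of Theorem A.

### What is new

We prove the following stronger statement without any of those steps.

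**Theorem B.** *Let $J\subset(-2,2)$ be a closed interval, and put*
$$
\tau=\max_{E\in J}\frac{|v|}{\sqrt{4-E^2}},\qquad \lambda=\tau+\sqrt{1+\tau^2}.
$$
*Suppose $\lambda^2<\gamma$. Then there are $C<\infty$ and $\beta\in(0,1)$ such that, for every $\phi$:*

*(a) $\mu_\phi(U)\le C|U|^\alpha$ for all intervals $U\subset J$, where $\alpha=1-\dfrac{2\log\lambda}{\log\gamma}>0$;*

*(b) the restriction of $\mu_\phi$ to $J$ is $\beta$-singular.*

Part (a) implies $\alpha$-continuity on $J$. So $\mu_\phi$ has fractional dimension in $J$, with $\varepsilon=\min(\alpha,1-\beta)$.

Moreover, $\lambda^2<2$ whenever $\tau<1/\sqrt8$. The hypothesis therefore holds for **every** $\gamma\ge2$ once
$$
0<|v|<v_0:=\min_{E\in J}\sqrt{(4-E^2)/8}.
$$
Since $v_0<1$, Theorem A follows with this $v_0$ and $\gamma_0=2$.

The idea of the proof is as follows. Let $A_n$ be the amplitude of the solution just before the $n$th barrier. Orthonormality bounds the integral of $|A_n|^2$ against the spectral measure, so that measure lives where $A_n$ is not large. On the other hand, the Lebesgue integral of $|A_n|^{-s}$ decays exponentially for small $s>0$. Hence the set where $A_n$ is not large is exponentially thin.

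The amplitude $A_n$ is a complex form of the Prüfer variables of [5], and Lemma 1 is a crude version of the derivative estimates in [5, 10]. The use of orthonormality to bound solutions spectrally almost everywhere follows Last and Simon [6]. Obtaining growth from analyticity is in the spirit of Herman [3], and passing from small exponential moments to dimension is in the spirit of Makarov [7]. No result of these papers is used below.

## 2. Setup

We may assume that $J$ has positive length. Write $E=2\cos k$ and $J=2\cos I$, with $I\subset(0,\pi)$ a closed interval. Define a measure on $I$ by $\nu(S)=\mu_\phi(2\cos S)$. The map $k\mapsto2\cos k$ is bi-Lipschitz on $I$, so it suffices to prove (a) and (b) for $\nu$.

Primes denote derivatives in $k$. Constants $C$, which may change from line to line, depend only on $J,v,\gamma$. So does the meaning of "large $n$".

Let $u(x)=u(x,E)$ be the solution of
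$$
u(x+1)+u(x-1)+V(x)u(x)=Eu(x)\quad(x\ge1),\qquad u(0)=-\sin\phi,\quad u(1)=\cos\phi. \tag{1}
$$
Each $u(x,\cdot)$ is a real polynomial, and induction gives $u(x,H_\phi)e_\phi=\delta_x$ for $x\ge2$. By the spectral theorem,
$$
\text{the functions } u(x,\cdot),\ x\ge2,\ \text{are orthonormal in } L^2(\mu_\phi). \tag{2}
$$
This is the only fact from spectral theory that we need.

Put $x_0=0$ and, for $n\ge1$, put $x_n=\gamma^n$ and $L_n=x_n-x_{n-1}$. Thus $\gamma^n/2\le L_n\le\gamma^n$. Divide $I$ into $L_n$ closed intervals of equal length, called *$n$-cells*.

Between barriers $u$ is a free wave:
$$
u(x)=A_ne^{-ikx}+B_ne^{ikx}\qquad(x_{n-1}\le x\le x_n).
$$
With $z=e^{ik}$ and $x=x_{n-1}$, the coefficients are given by
$$
A_nz^{-x}=\frac{u(x+1)-zu(x)}{z^{-1}-z},\qquad B_nz^{x}=\frac{u(x+1)-z^{-1}u(x)}{z-z^{-1}}. \tag{3}
$$
They are holomorphic in the strip $0<\operatorname{Re}k<\pi$, and $B_n=\overline{A_n}$ for real $k$. For $n=1$, formula (3) and compactness give $|A_1|\ge1/C$ and $|A_1'|\le C$ on $I$, uniformly in $\phi$.

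By (1), crossing the barrier at $x_n$ adds the wave $-v\,u(x_n)\sin(k(x-x_n))/\sin k$. Reading off the coefficient of $e^{-ikx}$, we get
$$
A_{n+1}=(1+it)A_n+it\,e^{2ikx_n}B_n,\qquad t=t(k)=-\frac{v}{2\sin k}. \tag{4}
$$
On $I$, the function $t$ is real and $|v|/2\le|t|\le\tau$.

## 3. Proof of Theorem B

**Lemma 1.** *On $I$ we have $\lambda^{-1}\le|A_{n+1}/A_n|\le\lambda$ and $|A_n'|\le C\gamma^n|A_n|$. In particular, $|A_n|^{-1}\le C\lambda^n$.*

*Proof.* By (4), $|A_{n+1}/A_n|$ lies between the two numbers $\sqrt{1+t^2}\pm|t|$, which belong to $[\lambda^{-1},\lambda]$. Differentiating (4) gives
$$
|A_{n+1}'|\le\lambda|A_n'|+C\gamma^n|A_n|.
$$
Hence $d_n=\gamma^{-n}|A_n'/A_n|$ satisfies $d_{n+1}\le(\lambda^2/\gamma)d_n+C$. Since $\lambda^2<\gamma$, we get $d_n\le C$. ∎

**Lemma 2.** *For large $n$, every $n$-cell $Q$ satisfies $\displaystyle\int_Q|A_n|^2\,d\nu\le 4/L_n$.*

*Proof.* Fix $p\in Q$. With all sums taken over $x_{n-1}<x\le x_n$, let
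$$
f(k)=\sum e^{ipx}u(x,2\cos k)=A_n\sum e^{i(p-k)x}+\overline{A_n}\sum e^{i(p+k)x}.
$$
By (2), $\int_I|f|^2\,d\nu\le L_n$.

Now let $k\in Q$, and recall that $|\sum e^{i\theta x}|=|\sin(L_n\theta/2)/\sin(\theta/2)|$. For $\theta=p-k$ this is at least $2L_n/\pi$, because $|\theta|\le\pi/L_n$. For $\theta=p+k$ it is at most $C$, because $\theta/2\in I$. So $|f|\ge L_n|A_n|/2$ on $Q$ for large $n$, and the lemma follows. ∎

**Proof of (a).** By Lemmas 1 and 2, for large $n$ every $n$-cell satisfies
$$
\nu(Q)\le C\lambda^{2n}\gamma^{-n}=C\gamma^{-\alpha n}.
$$
An interval $U\subset I$ with $|I|\gamma^{-n-1}<|U|\le|I|\gamma^{-n}$ is covered by two $n$-cells. Thus $\nu(U)\le C|U|^\alpha$ for all short intervals, and by subdivision for all intervals. ∎

The next lemma is the key to (b). Each barrier increases $\log|A_n|$ by a definite amount, up to the derivative of a very small function.

**Lemma 3.** *For large $n$ there is a real function $F_n\in C^1(I)$ with*
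$$
\log|A_{n+1}/A_n|=\tfrac12\log(1+t^2)+F_n',\qquad |F_n|\le C\gamma^{-n}.
$$

*Proof.* By (4),
$$
\frac{A_{n+1}}{A_n}=(1+it)(1+w_n),\qquad w_n=\frac{it}{1+it}\cdot\frac{B_n}{A_n}\,e^{2ikx_n}.
$$
On $I$ we have $|it/(1+it)|<1$. So there are $r<1$ and $\eta>0$ such that $|it/(1+it)|\le r$ on the rectangle
$$
R=\{k=a+iy:\ a\in I,\ 0\le y\le\eta\}.
$$
We claim that, for large $n$,
$$
A_n\ne0\quad\text{and}\quad|w_n|\le re^{-yL_n}\qquad\text{on } R. \tag{5}
$$

For $y=0$ this holds because $|B_n|=|A_n|>0$. Let $y>0$. Then $\operatorname{Im}E=-2\sin a\sinh y<0$, while $z=e^{ik}$ has $\operatorname{Im}z=e^{-y}\sin a>0$. Put $x=x_{n-1}\ge2$. Multiplying (1) by $\overline u$, taking imaginary parts and summing gives
$$
\operatorname{Im}\big(u(x+1)\overline{u(x)}\big)=\operatorname{Im}E\,\sum_{j=1}^x|u(j)|^2<0.
$$
So $m=u(x+1)/u(x)$ lies in the lower half-plane. Consequently $|m-z|\ge\operatorname{Im}z$ and $|m-z|\ge|m-\bar z|$. By (3), $A_n\neq0$ and
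$$
\left|\frac{B_n}{A_n}z^{2x}\right|=\frac{|m-z^{-1}|}{|m-z|}\le1+\frac{|\bar z-z^{-1}|}{\operatorname{Im}z}=1+\frac{e^{2y}-1}{\sin a}\le e^{Cy}.
$$
Since $e^{2ikx_n}=z^{2x}z^{2L_n}$, we obtain $|w_n|\le re^{(C-2L_n)y}$. This proves (5).

By (5), the principal branch of $\log(1+w_n)$ is holomorphic near $R$, and its modulus on $R$ is at most $Ce^{-yL_n}$. For $k\in I$ define
$$
F_n(k)=\operatorname{Re}\int_{\min I}^{k}\log(1+w_n(\kappa))\,d\kappa .
$$
Then $F_n'=\log|1+w_n|$, which gives the required identity. By Cauchy's theorem, we may integrate instead along the other three sides of the rectangle of height $\eta$ over $[\min I,k]$. Therefore
$$
|F_n(k)|\le C\int_0^\eta e^{-yL_n}\,dy+Ce^{-\eta L_n}\le \frac{C}{L_n}\le C\gamma^{-n}.\qquad∎
$$

**Lemma 4.** *There are $s,\rho\in(0,1)$, independent of $\phi$, such that*
$$
M_n:=\int_I|A_n|^{-s}\,dk\le C\rho^n .
$$

*Proof.* Let $0<s<1$ and let $n$ be large. Until $s$ is fixed, all constants are independent of $s$. Put $\ell=\frac12\log(1+v^2/4)>0$.

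The function $g=\log|A_{n+1}/A_n|$ satisfies $|g|\le\log\lambda$ by Lemma 1, and $g\ge\ell+F_n'$ by Lemma 3. Hence
$$
e^{-sg}\le1-sg+Cs^2\le1-s\ell+Cs^2-sF_n'.
$$
Multiply by $W=|A_n|^{-s}$ and integrate:
$$
M_{n+1}\le(1-s\ell+Cs^2)M_n-s\int_IWF_n'\,dk .
$$
By Lemma 1, $W\le C\lambda^n$ and $|W'|\le Cs\gamma^nW$. Since $|F_n|\le C\gamma^{-n}$, integration by parts gives
$$
\left|\int_IWF_n'\,dk\right|\le2\max_I|WF_n|+\int_I|W'F_n|\,dk\le C(\lambda/\gamma)^n+CsM_n .
$$
Altogether,
$$
M_{n+1}\le(1-s\ell+Cs^2)M_n+C(\lambda/\gamma)^n .
$$
Fix $s$ so small that $q=1-s\ell+Cs^2$ lies in $(0,1)$. Choose $\rho$ with $\max(q,\lambda/\gamma)<\rho<1$. Then
$$
\rho^{-n-1}M_{n+1}\le(q/\rho)\,\rho^{-n}M_n+C,
$$
so $\rho^{-n}M_n$ is bounded. ∎

**Proof of (b).** Let $G_n=\{k\in I:|A_n(k)|\le n\}$. Summing Lemma 2 over the $L_n$ cells gives $\int_I|A_n|^2\,d\nu\le4$ for large $n$. Hence $\nu(I\setminus G_n)\le4/n^2$. By the Borel–Cantelli lemma, $\nu$ is carried by
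$$
G=\bigcup_{N\ge1}\ \bigcap_{n\ge N}G_n .
$$

By Lemma 1, $\log|A_n|$ varies by at most $C$ on each $n$-cell. So $|A_n|\le Cn$ on any $n$-cell that meets $G_n$, and such a cell contributes at least $\gamma^{-n}/(Cn)$ to $M_n$. By Lemma 4, there are at most $Cn(\gamma\rho)^n$ such cells.

Choose $\beta\in(0,1)$ with $\gamma^{1-\beta}\rho<1$. The $n$-cells $Q$ that meet $G_n$ cover $G_n$, and they satisfy
$$
\sum_Q|Q|^\beta\le Cn\,(\gamma^{1-\beta}\rho)^n\longrightarrow0\qquad(n\to\infty).
$$
Thus each set $\bigcap_{n\ge N}G_n$ is $h^\beta$-null, and so is $G$. This completes the proof of Theorem B, and hence of Theorem A. ∎

## 4. Remarks

These remarks are not needed for the proof.

**1. Other positions.** The proof uses the positions of the barriers only through $x_n\le C\gamma^n$ and $L_n\ge\gamma^n/C$. Theorem B therefore holds for every real $\gamma>\lambda^2$ and every increasing sequence of sites satisfying these two bounds.

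**2. The exact growth rate.** Under the hypothesis of Theorem B, for each $\phi$ and Lebesgue-almost every $E\in J$,
$$
\lim_{n\to\infty}\frac1n\log|A_n|=\frac12\log\Big(1+\frac{v^2}{4-E^2}\Big).
$$
To see this, put $X_n=\log|A_{n+1}/A_n|-\frac12\log(1+t^2)$. Lemma 1 gives $|X_n|\le C$ and $|X_n'|\le C\gamma^n$. Lemma 3 and integration by parts then give $|\int_IX_jX_n\,dk|\le C\gamma^{j-n}$ for $j\le n$. Hence
$$
\int_I\Big(\frac1N\sum_{n\le N}X_n\Big)^2dk\le\frac CN .
$$
This bound is summable along the squares, so the averages tend to $0$ almost everywhere along the squares. Since the $X_n$ are uniformly bounded, the same holds along all $N$, which proves the formula. In [10] this exact rate is obtained only after randomizing the positions of the barriers.

**3. Numerical bounds.** We have not computed $\beta$. For large $\gamma$, an explicit upper bound on the dimension is given in [10, Theorem 5.2].

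## References

1. S. L. Carvalho, D. H. U. Marchetti, W. F. Wreszinski, *Sparse block-Jacobi matrices with exact Hausdorff dimension*, arXiv:0908.0560.
2. S. L. Carvalho, D. H. U. Marchetti, W. F. Wreszinski, *On the uniform distribution of the Prüfer angles and its implication to a sharp spectral transition of Jacobi matrices with randomly sparse perturbations*, arXiv:1006.2849.
3. M. Herman, *Une méthode pour minorer les exposants de Lyapounov et quelques exemples montrant le caractère local d'un théorème d'Arnold et de Moser sur le tore de dimension 2*, Comment. Math. Helv. 58 (1983), 453–502.
4. S. Jitomirskaya, Y. Last, *Power-law subordinacy and singular spectra. I. Half-line operators*, Acta Math. 183 (1999), 171–189.
5. A. Kiselev, Y. Last, B. Simon, *Modified Prüfer and EFGP transforms and the spectral analysis of one-dimensional Schrödinger operators*, Comm. Math. Phys. 194 (1998), 1–45.
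6. Y. Last, B. Simon, *Eigenfunctions, transfer matrices, and absolutely continuous spectrum of one-dimensional Schrödinger operators*, Invent. Math. 135 (1999), 329–367.
7. N. G. Makarov, *On the distortion of boundary sets under conformal mappings*, Proc. London Math. Soc. (3) 51 (1985), 369–384.
8. D. H. U. Marchetti, W. F. Wreszinski, L. F. Guidi, R. M. Angelo, *Spectral transition in a sparse model and a class of nonlinear dynamical systems*, Nonlinearity 20 (2007), 765–787.
9. D. B. Pearson, *Singular continuous measures in scattering theory*, Comm. Math. Phys. 60 (1978), 13–36.
10. A. Zlatoš, *Sparse potentials with fractional Hausdorff dimension*, J. Funct. Anal. 207 (2004), 216–252; arXiv:math-ph/0210054.
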